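\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\nD}{\nabla^{\D}}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tn}{\widetilde\nabla}

\title[Strict quasi-contact structures from one connection form]
{Strict quasi-contact metric structures from one connection form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Cappelletti-Montano and De Nicola
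that deforms every Sasaki-Einstein $\SU(2)$-structure in dimension $5$ into
quasi-contact metric structures which are not contact metric. We obtain the
whole statement, including its covariant and curvature identities. The
argument reduces to the vanishing of a single connection $1$-form and to
one product of quaternions.
\end{abstract}
\maketitle

\section{Introduction}

The cone over an almost contact metric manifold $(M,\varphi,\xi,\eta,g)$ is
the product $M\times\R$ with the almost Hermitian structure
\[
\widetilde g=e^{-2t}(g+\dd t^2),\qquad
\tJ X=\varphi X-\eta(X)T,\qquad \tJ T=\xi,
\]
where $T=\partial_t$. One says that $M$ is \emph{quasi-contact metric} when
this cone is quasi-K\"ahler, which means that its Levi-Civita connection
$\tn$ satisfies
\begin{equation}\label{eq:QK}
\tn_U\tJ+(\tn_{\tJ U}\tJ)\tJ=0
\end{equation}
for every vector $U$. This class was introduced by Tashiro \cite{Tashiro}.
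It contains the contact metric manifolds, whose cones are almost K\"ahler,
and Kim, Park and Sekigawa \cite{KPS} asked whether it contains anything
else in dimension at least $5$. Cappelletti-Montano and De Nicola \cite{CDN}
recently found the first \emph{strict} examples, that is, examples which
are not contact metric. The purpose of this note is to simplify the proof of
their main theorem.

The starting point is a Sasaki-Einstein $\SU(2)$-structure
$(\varphi_1,\varphi_2,\varphi_3,\xi_0,\eta_0,g_0)$. Its three endomorphisms
are quaternionic on $\ker\eta_0$, and $\varphi_3$ is the Sasakian one; the
definition is recalled in Section~\ref{sec:SE}. We omit the parameter $\mu$
from the notation for the deformed tensors.

\begin{theorem}[{\cite[Theorem~1.1]{CDN}}]\label{thm:main}
Given a Sasaki-Einstein $\SU(2)$-structure on $M^5$ and a constant
$\mu\geq0$, set $\lambda=\sqrt{1+\mu^2}$ and
\begin{equation}\label{eq:family}
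\varphi=\frac{\varphi_3+\mu\varphi_1}{\lambda},\quad
\xi=\frac{2\lambda}{3}\xi_0,\quad
\eta=\frac{3}{2\lambda}\eta_0,\quad
g=\frac{3}{2\lambda^2}g_0+\frac{3}{4\lambda^2}\eta_0\otimes\eta_0 .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item The structure $(\varphi,\xi,\eta,g)$ is quasi-contact metric, with
Killing field $\xi$.
\item For $\mu=0$ it is Sasakian. For $\mu>0$ it is not contact metric, and
its quasi-K\"ahler cone is neither almost K\"ahler nor nearly K\"ahler.
\item The tensor $h=\frac12\Lie_\xi\varphi$ equals $\mu\varphi_2$. It is
skew-adjoint for $g$, and $h^2=-\mu^2(\Id-\eta\otimes\xi)$.
\item The Levi-Civita connection and the curvature of $g$ satisfy
\begin{gather}
(\nabla_X\varphi)Y=g(X+hX,Y)\xi-\eta(Y)(X+hX),\label{eq:main-derivative}\\
R(X,\xi)\xi=(1+\mu^2)\{X-\eta(X)\xi\}.\label{eq:main-Jacobi}
\end{gather}
\item The metric $g$ is complete whenever $g_0$ is.
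\end{enumerate}
\end{theorem}

The proof in \cite{CDN} obtains the covariant derivatives of the
$\varphi_i$ for $g_0$ from a parallel volume form on the Calabi-Yau cone. It
then computes the difference between the Levi-Civita connections of $g$ and
$g_0$ and transfers each derivative to the new metric. Equation
\eqref{eq:QK} is checked by a type decomposition of $3$-forms, and again
from the complete expression of $\tn\tJ$.

None of these calculations is needed here. It is noticed in
\cite[Section~5]{CDN}, once the connection is known, that $\lambda^2g$ is a
Sasakian metric. We begin with this fact, which has a two-line proof. It
settles the Killing property and the curvature, and it leaves just one
unknown $1$-form in the derivative of $\varphi_1$. The equation
$\dd\omega_1=3\eta_0\wedge\omega_2$ says exactly that this form is zero.
Thus $\varphi$ is parallel for the connection induced on $\ker\eta$. For any
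structure with this property, it suffices to test \eqref{eq:QK} on the
vector $T$.

The ingredients have precedents. The induced connection is the horizontal
part of the Schouten--van Kampen connection, studied in this setting by
Olszak \cite{Olszak}. Connections that parallelize a Sasaki-Einstein
$\SU(2)$-structure were constructed by Harland and N\"olle \cite{HN} and by
Cappelletti-Montano and Dileo \cite{CD}. Proposition~\ref{prop:parallel} is
a version of their results, and it is implicit in the formulas of
\cite[Section~5]{CDN}. Our direct proof of it follows the idea of Hitchin's
lemma \cite{Hitchin} that a quaternionic triple of closed $2$-forms is
parallel. We do not assume any of these results: only the textbook
properties of Sasakian structures stated in Section~\ref{sec:SE} are quoted.

\section{The horizontal connection and the quasi-contact condition}
\label{sec:cone}

In this section $(\varphi,\xi,\eta,g)$ is any almost contact metric
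structure. We use the notation
\[
\D=\ker\eta,\quad P=\Id-\eta\otimes\xi,\quad
\Phi=g(\cdot,\varphi\,\cdot),\quad SX=\nabla_X\xi,\quad B=S+\varphi .
\]
For a $2$-form $\omega$ and a $1$-form $\alpha$, the values of $\dd\omega$
and $\alpha\wedge\omega$ on $X,Y,Z$ are the cyclic sums of
$(\nabla_X\omega)(Y,Z)$ and $\alpha(X)\omega(Y,Z)$. With this normalization
of $\dd$, the contact metric equation reads $\dd\eta=2\Phi$.

The formula $\nD_XY=P\nabla_XY$ defines a metric connection on $\D$. We
regard endomorphisms of $\D$ as endomorphisms of $TM$ that annihilate $\xi$.
If $F$ is a skew-adjoint one, then $\nabla_XF$ is skew-adjoint, its
$\D\times\D$ block is $\nD_XF$, and it sends $\xi$ to $-FSX$. Hence
\begin{equation}\label{eq:blocks}
(\nabla_XF)Y=(\nD_XF)Y+g(FSX,Y)\xi-\eta(Y)FSX .
\end{equation}

The metric $\widetilde g$ is conformal to a product, so that
$\tn_XY=\nabla_XY+g(X,Y)T$ for vector fields $X,Y$ on $M$, and
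$\tn_TU=\tn_UT=-U$ for every field $U$ independent of $t$. Put
$K_U=\tn_U\tJ$. As in \cite[Section~2]{KPS}, we get
\begin{equation}\label{eq:K}
K_T=0,\qquad K_XT=\tn_X\xi+\tJ X=BX .
\end{equation}

\begin{proposition}\label{prop:criterion}
If $\nD\varphi=0$ and $B\varphi=-\varphi B$, then the structure is
quasi-contact metric.
\end{proposition}

\begin{proof}
The tensor $B$ takes values in $\D$ because $\xi$ has unit length, and so
$\varphi B\xi=-B\varphi\xi=0$ gives $B\xi=0$. Extend $B$ to the cone by
$BT=0$. Then $B$ anticommutes with $\tJ$, and $K_UT=BU$ for all $U$ by
\eqref{eq:K}.

Each $K_U$ is skew-adjoint and anticommutes with $\tJ$. Its $\D\times\D$
block is zero: for $U=X$ this block is $\nD_X\varphi$, since $\tJ$ preserves
the splitting $\D\oplus\Span\{\xi,T\}$ and equals $\varphi$ on $\D$. The
left-hand side $Q=K_U+K_{\tJ U}\tJ$ of \eqref{eq:QK} inherits these three
properties. Now
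\[
QT=K_UT-\tJ K_{\tJ U}T=BU-\tJ B\tJ U=0,
\]
and therefore also $Q\xi=Q\tJ T=-\tJ QT=0$. A skew-adjoint endomorphism that
annihilates $\D^\perp$ and has zero $\D\times\D$ block is zero.
\end{proof}

\section{Sasaki-Einstein \texorpdfstring{$\SU(2)$}{SU(2)}-structures and
their deformation}\label{sec:SE}

A contact metric structure is \emph{Sasakian} when its normality tensor
$[\varphi,\varphi]+\dd\eta\otimes\xi$ vanishes. This is equivalent to the
first of the following identities and implies the other two
\cite[Chapters~6 and~7]{Blair}:
\begin{equation}\label{eq:Sasaki}
(\nabla_X\varphi)Y=g(X,Y)\xi-\eta(Y)X,\qquad
\nabla\xi=-\varphi,\qquad R(X,\xi)\xi=PX .
\end{equation}
For a constant $c>0$, Tanno's $\D$-homothetic deformation \cite{Tanno}
\begin{equation}\label{eq:Tanno}
\bigl(\varphi,\ c^{-1}\xi,\ c\eta,\ cg+c(c-1)\eta\otimes\eta\bigr)
\end{equation}
of a Sasakian structure is Sasakian. Indeed, it leaves the normality tensor
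unchanged and multiplies both $\dd\eta$ and $\Phi$ by $c$.

An $\SU(2)$-structure on $M^5$ consists of almost contact metric structures
$(\varphi_i,\xi_0,\eta_0,g_0)$, $i=1,2,3$, with
$\varphi_i\varphi_j=\varphi_k=-\varphi_j\varphi_i$ for cyclic $(i,j,k)$. It
is \emph{Sasaki-Einstein} if the forms $\omega_i=g_0(\varphi_i\cdot,\cdot)$
satisfy
\begin{equation}\label{eq:SE}
\dd\eta_0=-2\omega_3,\qquad
\dd\omega_1=3\eta_0\wedge\omega_2,\qquad
\dd\omega_2=-3\eta_0\wedge\omega_1 .
\end{equation}
As the name indicates, $(\varphi_3,\xi_0,\eta_0,g_0)$ is then Sasakian; see
\cite[Section~4]{CD}.

From now on $(\varphi,\xi,\eta,g)$ is given by \eqref{eq:family}. On
$\D=\ker\eta_0$ the metric $g$ is a constant multiple of $g_0$, and $\xi$ is
a $g$-unit normal to $\D$. The $\varphi_i$ are thus skew-adjoint for $g$,
and $\varphi^2=-\lambda^{-2}(1+\mu^2)P=-P$. So \eqref{eq:family} is an
almost contact metric structure.

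\begin{lemma}\label{lem:Sasaki}
The structure $(\varphi_3,\lambda^{-1}\xi,\lambda\eta,\lambda^2g)$ is
Sasakian, and
\[
\nD\varphi_3=0,\qquad S=-\lambda\varphi_3,\qquad R(X,\xi)\xi=\lambda^2PX .
\]
\end{lemma}

\begin{proof}
It is the deformation \eqref{eq:Tanno} of $(\varphi_3,\xi_0,\eta_0,g_0)$
with $c=\frac32$. Since $\lambda^2g$ and $g$ have the same Levi-Civita
connection, the three formulas follow from \eqref{eq:Sasaki}.
\end{proof}

\begin{proposition}\label{prop:parallel}
One has $\nD\varphi_1=0$. Consequently $\nD\varphi=0$.
\end{proposition}

\begin{proof}
Fix a tangent vector $X$ and let $L=\nD_X\varphi_1$, a skew-adjoint
endomorphism of $\D$. Differentiating $\varphi_1^2=-\Id_{\D}$ and
$\varphi_1\varphi_3=-\varphi_3\varphi_1$, with $\nD\varphi_3=0$, we see that
$L$ anticommutes with $\varphi_1$ and $\varphi_3$. Thus $L$ commutes with
$\varphi_2$, and $L\varphi_2$ is self-adjoint and commutes with every
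$\varphi_i$. Its eigenspaces are quaternionic and $\D$ has rank $4$, so it
is a scalar. In other words,
\[
\nD_X\varphi_1=\alpha(X)\varphi_2
\]
for a $1$-form $\alpha$ on $M$.

Apply \eqref{eq:blocks} to $F=\varphi_1$, for which $FS=\lambda\varphi_2$.
The forms $g(\varphi_i\cdot,\cdot)$ are the $\omega_i$ times a common
constant, so the result can be written as
\[
(\nabla_X\omega_1)(Y,Z)=\alpha(X)\omega_2(Y,Z)
+\lambda\eta(Y)\omega_2(Z,X)+\lambda\eta(Z)\omega_2(X,Y).
\]
The cyclic sum is
\begin{equation}\label{eq:key}
\dd\omega_1=(\alpha+2\lambda\eta)\wedge\omega_2 .
\end{equation}
Since $2\lambda\eta=3\eta_0$, comparison with \eqref{eq:SE} gives
$\alpha\wedge\omega_2=0$. A $2$-form of rank $4$ is not divisible by a
nonzero $1$-form, and hence $\alpha=0$.
\end{proof}

\section{Covariant identities and proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
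By Lemma~\ref{lem:Sasaki}, the structure is Sasakian for $\mu=0$, equation
\eqref{eq:main-Jacobi} holds, and $S$ is skew-adjoint, so that $\xi$ is
Killing. The inequality $g\geq\frac{3}{2\lambda^2}g_0$ shows that
$g$-Cauchy sequences are $g_0$-Cauchy, which proves (v).

The rest comes from the product
\begin{equation}\label{eq:product}
\varphi S=-(\varphi_3+\mu\varphi_1)\varphi_3=P+\mu\varphi_2 .
\end{equation}
Adding $\varphi^2=-P$ and then taking adjoints, we obtain
\begin{equation}\label{eq:B}
\varphi B=\mu\varphi_2,\qquad B\varphi=-\mu\varphi_2 .
\end{equation}
Propositions~\ref{prop:criterion} and~\ref{prop:parallel} now show that the
structure is quasi-contact metric. This proves (i).

As $\nD\varphi=0$ and $S\xi=0$, formula \eqref{eq:blocks} gives
$\nabla_\xi\varphi=0$. Therefore
\[
2h=\nabla_\xi\varphi+\varphi S-S\varphi=\varphi B-B\varphi=2\mu\varphi_2,
\]
and (iii) follows. Substituting $\varphi S=P+h$ in \eqref{eq:blocks} yields
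\eqref{eq:main-derivative}, because the two terms $\eta(X)\eta(Y)\xi$
cancel. This completes (iv).

Finally, let $\mu>0$, so that $B\neq0$ by \eqref{eq:B}. Since $S$ is
skew-adjoint, $\dd\eta-2\Phi=2g(B\cdot,\cdot)\neq0$, and the structure is
not contact metric. The fundamental form
$\widetilde\Phi=e^{-2t}(\Phi+\eta\wedge\dd t)$ of the cone satisfies
$\iota_T\dd\widetilde\Phi=e^{-2t}(\dd\eta-2\Phi)\neq0$, so the cone is not
almost K\"ahler. It is not nearly K\"ahler either, since by \eqref{eq:K} the
sum $K_XT+K_TX=BX$ does not vanish identically. This completes (ii).
\end{proof}

\section{Final remarks}

The proof gives a meaning to each constant in \eqref{eq:family}. If the
$\D$-homothety is made with an arbitrary $c>0$, then
$2\lambda\eta=2c\eta_0$, and \eqref{eq:key} gives $\alpha=(3-2c)\eta_0$.
Thus $c=\frac32$ is the only value for which $\varphi_1$ is $\nD$-parallel.
For this value, every constant rotation
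$\varphi=\cos\theta\,\varphi_3+\sin\theta\,\varphi_1$ is $\nD$-parallel, and
\[
B\varphi+\varphi B=2(\lambda\cos\theta-1)P .
\]
The second hypothesis of Proposition~\ref{prop:criterion} therefore ties the
overall scale to the angle by $\lambda\cos\theta=1$. These two conditions
agree with the ones found by means of exterior forms in
\cite[Theorem~4.1]{CDN}.

\end{document}
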